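\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ob}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\pop}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The distribution of phase shifts for a non-convex obstacle}
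\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the high-frequency distribution of the eigenvalues of the scattering matrix for the Dirichlet Laplacian outside a piecewise smooth obstacle in $\R^d$. The obstacle need not be convex, and it may trap a set of rays of positive measure. The distribution is the sum of a uniform part and a part carried by the periodic points of the scattering map. Our formula holds for every such obstacle outside a set of frequencies of finite measure, and at all frequencies if closed billiard trajectories have measure zero. As applications we prove that the eigenvalues equidistribute for every convex polyhedron and for almost every smooth obstacle, find their limiting distribution for every polyhedron, and give a smooth obstacle for which equidistribution fails.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth, strictly convex obstacle of positive curvature, the eigenvalues of the scattering matrix spread evenly over the unit circle at high frequency, provided almost no billiard trajectory inside the obstacle is periodic. This is a theorem of Gell-Redman and Ingremeau \cite{GI}. As far as we know, the corresponding problem for non-convex obstacles has remained open. Here we solve it for piecewise smooth obstacles. Our starting point is the method developed by Christiansen and Uribe \cite{CU} for manifolds with cylindrical ends.

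In what follows $d\ge2$, the obstacle $\Ob\subset\R^d$ is compact, $\Omega=\R^d\setminus\Ob$ is connected, and $H\geq 0$ is the Dirichlet Laplacian on $\Omega$. We assume that $\Ob$ is \emph{piecewise smooth} in the following sense. There are a closed set $\Sigma\subset\partial\Omega$, a constant $c_0\in(0,1)$, and finitely many bounded smooth domains $G_j$ such that, with $\ell(x)=\min(1,\dist(x,\Sigma))$,
\begin{itemize}
\item $1/\ell\in L^1_{\rm loc}(\R^d)$;
\item for each $x\in\partial\Omega\setminus\Sigma$, the set $\Omega$ coincides in $B(x,c_0\ell(x))$ with one of the $G_j$.
\end{itemize}
Smooth obstacles qualify, with $\Sigma=\emptyset$. So do \emph{polyhedra}, by which we mean finite unions of convex polytopes with non-empty interiors; then $\Sigma$ is the $(d-2)$-skeleton of the boundary. On $\partial\Omega\setminus\Sigma$ we write $\nu$ for the unit normal pointing into $\Omega$.

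\subsection{The scattering map}
Let $\cL=\{(\omega,\eta)\in\Sph^{d-1}\times\R^d:\eta\perp\omega\}$ be the space of oriented lines $\eta+\R\omega$, with the measure $d\mu=d\eta\,d\omega$. Let $\cI\subset\cL$ consist of the lines that meet $\Ob$. Then $\mu(\cI)$ is the integral over $\omega$ of the area of the shadow that $\Ob$ casts in the direction $\omega$.

\begin{definition}
A line $z\in\cI$ is \emph{regular} if the billiard trajectory arriving from infinity along $z$ meets $\Ob$ only finitely many times, always transversally and outside $\Sigma$. We then let $\kappa(z)\in\cI$ be the line along which it leaves, and call $\kappa$ the \emph{scattering map}. If the reflections occur at $x_1,\dots,x_N$, and the successive directions are $\omega_0,\dots,\omega_N$, the \emph{sojourn time} is
\begin{equation}\label{eq:tau}
\tau(z)=\sum_{i=1}^N x_i\cdot(\omega_{i-1}-\omega_i)
=-2\sum_{i=1}^N(\omega_i\cdot\nu(x_i))\,(x_i\cdot\nu(x_i)).
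\end{equation}
\end{definition}

The regular lines form an open set on which $\kappa$ is smooth. All iterates of $\kappa$ are defined almost everywhere on $\cI$; see Lemma \ref{l:ae}. Let $\cP\subset\cI$ be the set of periodic points of $\kappa$. For $z\in\cP$ we write $p(z)$ for the least period and
\[
L(z)=\tau(z)+\tau(\kappa z)+\dots+\tau(\kappa^{p(z)-1}z)
\]
for the action. We set $\cP_p=\{z\in\cP:p(z)=p\}$. Two conditions will appear.
\begin{itemize}
\item[(H1)] The points of $\Omega\times\Sph^{d-1}$ on closed billiard trajectories in $\Omega$ have measure zero.
\item[(H2)] $\mu(\cP)=0$.
\end{itemize}

\begin{remarks}
(1) If $\Ob$ is convex then (H1) is automatic, and $\kappa$ is the interior billiard map with orientations reversed. Thus (H2) is the hypothesis of \cite{GI}.

(2) Condition (H1) does not restrict the size of the trapped set. It is the exterior form of the condition that Ivrii \cite{Iv} conjectured to hold for all smooth domains.
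\end{remarks}

\subsection{The scattering matrix}
Let $k>0$ and $\delta=(d-1)\pi/4$. We say that $v$ has \emph{incoming data} $a$ and \emph{outgoing data} $b$, with $a,b\in C^\infty(\Sph^{d-1})$, if
\[
v(r\theta)=r^{-\frac{d-1}2}\big(e^{-i(kr-\delta)}a(-\theta)+e^{i(kr-\delta)}b(\theta)\big)+O(r^{-\frac{d+1}2}),\qquad r\to\infty,
\]
and the expansion may be differentiated in $r$. By stationary phase, the free wave
\[
\pop_0(k)a(x)=\Big(\frac k{2\pi}\Big)^{\frac{d-1}2}\int_{\Sph^{d-1}}e^{ikx\cdot\theta}a(\theta)\,d\theta
\]
has both data equal to $a$. There is a unique solution $\pop(k)a$ of $(\Delta+k^2)u=0$ in $\Omega$ that lies locally in the domain of $H$ and has incoming data $a$. We call $\pop(k)$ the Poisson operator. The outgoing data of $\pop(k)a$ is $S(k)a$, where $S(k)$ is the \emph{scattering matrix}. It extends to a unitary operator on $L^2(\Sph^{d-1})$, and $S(k)-I$ is of trace class. The arguments of its eigenvalues are the \emph{phase shifts}.

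\subsection{Main results}
The eigenvalues of $S(k)$ accumulate at $1$, so we use test functions that vanish there.

\begin{theorem}\label{t:main}
Let $\Ob$ be piecewise smooth. There are a measurable function $\sigma:\cP\to\Sph^1$ and a set $\cE\subset[1,\infty)$ of finite measure with the following property. For $z\in\cI\setminus\cP$ let $\lambda_{z,k}$ be normalized Lebesgue measure on $\Sph^1$. For $z\in\cP_p$ let $\lambda_{z,k}$ give mass $1/p$ to each root of
\[
\zeta^p=\sigma(z)e^{ikL(z)}.
\]
If $f(\zeta)=(\zeta-1)g(\zeta)$ with $g\in C(\Sph^1)$, then
\begin{equation}\label{eq:main}
\Big(\frac{2\pi}k\Big)^{d-1}\Tr f(S(k))=\int_{\cI}\lambda_{z,k}(f)\,d\mu(z)+o(1)
\end{equation}
as $k\to\infty$ with $k\notin\cE$. If \emph{(H1)} holds, then \eqref{eq:main} holds as $k\to\infty$ without restriction.
\end{theorem}

For a closed arc $J\subset\Sph^1\setminus\{1\}$, let $N(k,J)$ be the number of eigenvalues of $S(k)$ in $J$. The limits in the next two statements are taken over all frequencies.

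\begin{theorem}\label{t:app}
\begin{enumerate}
\item If \emph{(H1)} and \emph{(H2)} hold, then
\[
\lim_{k\to\infty}\Big(\frac{2\pi}k\Big)^{d-1}N(k,J)=\mu(\cI)\frac{|J|}{2\pi}.
\]
This applies to every convex polyhedron, and to almost every smooth obstacle in the sense of Proposition \ref{p:random}.
\item For every polyhedron and every $f$ as in Theorem \ref{t:main},
\[
\lim_{k\to\infty}\Big(\frac{2\pi}k\Big)^{d-1}\Tr f(S(k))
=\frac{\mu(\cI\setminus\cP)}{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta
+\sum_{p\ge2}\frac{\mu(\cP_p)}p\sum_{\zeta^p=1}f(\zeta).
\]
\item There are a smooth star-shaped obstacle in $\R^2$ and a constant $c>0$ such that $\liminf_{k\to\infty}k^{-1}N(k,J)\ge c$ for every arc $J$ with $-1$ in its interior. In particular, its phase shifts do not equidistribute.
\end{enumerate}
\end{theorem}

Let $Q(k,\omega)$ be the total scattering cross-section for the plane wave $e^{ikx\cdot\omega}$, so that $\int Q(k,\omega)\,d\omega=(2\pi/k)^{d-1}\|S(k)-I\|_{\rm HS}^2$. The next corollary is the ``extinction paradox'', averaged over directions: an obstacle scatters twice as much as its shadow would suggest.

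\begin{corollary}\label{c:ext}
If \emph{(H1)} holds and $\mu(\cP_1)=0$, then
$\int_{\Sph^{d-1}}Q(k,\omega)\,d\omega\to2\mu(\cI)$ as $k\to\infty$. This applies to every polyhedron, every star-shaped piecewise smooth obstacle, and almost every smooth obstacle.
\end{corollary}

We do not prove that (H1) always holds, so for a general obstacle we cannot remove the set $\cE$. Our argument also gives no rate of convergence.

\subsection{Idea of the proof}
Christiansen and Uribe build an approximate Poisson operator by gluing waves along rays that escape. A polynomial resolvent bound, which they assume, shows that the true Poisson operator is close to it. Hence the scattering matrix quantizes the scattering map on the domain of that map. The phase shifts are then read off from traces of powers of the scattering matrix, and the rest of phase space is discarded because it has small measure.

We follow this plan. Since it involves only the regular rays, edges and glancing rays never have to be analyzed. The difficulty is the resolvent bound: outside a trapping obstacle the cut-off resolvent can grow exponentially along a sequence of frequencies. We replace that bound by information on the local density of states
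\[
D(k)=\|\langle x\rangle^{-d}\pop(k)\|_{\rm HS}^2 .
\]
This quantity plays two roles. It controls the error in the gluing, and it is polynomially bounded outside a set $\cE$ of finite measure. It also bounds the trace norm of $S'(k)$. Now every large frequency $k$ lies within $O(k^{-2})$ of some $k'\notin\cE$. However large $D$ may be between $k$ and $k'$, its integral there is $o(k^{d-1})$ under (H1). So $S(k)-S(k')$ is too small in trace norm to affect the distribution of eigenvalues.

\subsection{Background and related work}
Phase shifts of obstacles were proposed as a tool in quantum chaos by Doron and Smilansky \cite{DS}; see also \cite{EP}. For semiclassical potentials, equidistribution was proved in the radial case in \cite{DGHH}, in the non-trapping case in \cite{GHZ}, and for trapped sets of measure zero in \cite{Ing1}. These results carry hypotheses on the scattering map. The use of traces of powers goes back to \cite{GHZ}, and the action of the scattering matrix on Gaussian states was studied in \cite{Ing2}. The closest result to ours is \cite{G}, whose equidistribution theorem is contained in Theorem \ref{t:app}(1). For convex obstacles the extinction paradox is treated in \cite{MT}.

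Several of our tools are borrowed. That trapping has little effect at most frequencies is the theme of \cite{LSW}; see \cite{CWS} for general compact obstacles. The identity behind Proposition \ref{p:speed} is a version of Lavine's formula for the time delay \cite{Lav}. Lemma \ref{l:small} is the argument of Duistermaat--Guillemin \cite{DG} and Ivrii \cite{Iv}. The periodic term in \eqref{eq:main} is analogous to the oscillating terms in the Weyl laws of \cite{SV,PP}. Finally, (H1) for generic smooth domains goes back to \cite{PS}.

\section{Examples for which the dynamical conditions can be checked}\label{s:ex}

\subsection{Star-shaped obstacles}\label{ss:star}
Suppose that $x\cdot\nu(x)\ge0$ on $\partial\Omega\setminus\Sigma$. Then $\tau\le0$ by \eqref{eq:tau}. The length of a closed trajectory is given by the same sum, so there are no closed trajectories and (H1) holds.

For any obstacle and any $z=(\omega,\eta)\in\cP_1$,
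\begin{equation}\label{eq:fixed}
L(z)=\sum_{i=1}^{N-1}|x_{i+1}-x_i|-\omega\cdot(x_N-x_1)>0,
\end{equation}
because $N\geq 2$ and $\omega_1\ne\omega$. Hence $\cP_1$ is empty in the star-shaped case.

\subsection{Polyhedra}\label{ss:poly}
To a finite sequence of faces associate the product $s$ of the reflections in their hyperplanes. There are countably many such sequences. An isometry other than the identity preserves only a null set of oriented lines.

For a closed trajectory, $s$ preserves the first line of the trajectory and translates it by the length of the trajectory, so $s\ne\mathrm{id}$. Therefore (H1) holds.

Likewise, for almost every $z\in\cP$ the product of the reflections over one period is the identity. By Lemma \ref{l:coh}(3) below, $L=0$ and $\sigma=1$ almost everywhere on $\cP$. It follows from \eqref{eq:fixed} that $\mu(\cP_1)=0$. If the polyhedron is convex, put the origin in its interior. Then $L<0$ on $\cP$ by \eqref{eq:tau}, and so (H2) holds.

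\subsection{A smooth obstacle with a cluster of phase shifts}\label{ss:cluster}
Start with the two squares $[-4,0]\times[0,4]$ and $[0,4]\times[-4,0]$. Round off their six outer corners. At the origin, fill in the first and third quadrants by small concave fillets, which join the squares. This can be done within distance $1/10$ of the corners so that the result $\Ob$ is smooth, star-shaped, and invariant under $x\mapsto-x$.

Let $z_0$ be the line through $(1,0)$ with direction $-(1,1)/\sqrt2$. Its trajectory is reflected at $(1,0)$ and at $(0,1)$, and then escapes through the first quadrant. The product of these two reflections is $x\mapsto-x$. Hence $\kappa(z)=-z$ on a neighborhood $U$ of $z_0$. By symmetry $\kappa(-z)=z$, so $U\subset\cP_2$. All four mirrors are flat, and the product of the four reflections is the identity. By Lemma \ref{l:coh}(3),
\begin{equation}\label{eq:atom}
\lambda_{z,k}=\tfrac12(\delta_1+\delta_{-1})\qquad\text{for }z\in U .
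\end{equation}
Thus, in contrast to what Ivrii's conjecture predicts for convex obstacles, (H2) can fail.

\subsection{Almost every smooth obstacle}
Let $\Ob$ be smooth, and let $e_1,e_2,\dots$ be the monomials on $\R^d$. Let $t_j$ be independent random variables, uniform on $[-\epsilon_j,\epsilon_j]$. We take the $\epsilon_j>0$ so small that $v=\sum t_je_j$ always converges in $C^\infty(\partial\Ob)$, with $\sup|v|$ less than the width of a tubular neighborhood of $\partial\Ob$. Let $\Ob_v$ be the deformation of $\Ob$ with boundary $\{y+v(y)\nu(y):y\in\partial\Ob\}$.

\begin{proposition}\label{p:random}
Almost surely, $\Ob_v$ satisfies \emph{(H1)} and \emph{(H2)}.
\end{proposition}

The proof is in Appendix \ref{a:dyn}.

\section{The Poisson operator and the variation of the scattering matrix}

We use two further facts of stationary scattering theory, valid for any compact Dirichlet obstacle with connected complement; see \cite{Wil} and \cite[Chapter 4]{DZ}. First, $\pop(k)a$ depends smoothly on $k>0$, locally in the domain of $H$. Second, the spectral measure of $\sqrt H$ is $(2\pi)^{-1}\pop(k)\pop(k)^*dk$. In particular,
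\begin{equation}\label{eq:stone}
\int_k^{k'}D(s)\,ds=2\pi\|\langle x\rangle^{-d}\one_{[k,k']}(\sqrt H)\|_{\rm HS}^2 .
\end{equation}
From now on $k\ge1$, and $\|\cdot\|_1$ is the trace norm.

\begin{lemma}\label{l:pair}
Let $v$ lie locally in the domain of $H$, with incoming data $a$ and outgoing data $b$. Suppose that $q=(\Delta+k^2)v\in\langle x\rangle^{-d}L^2(\Omega)$. Then
\[
b-Sa=\frac1{2ik}S\,\pop^*q,\qquad\text{and so}\qquad
\|b-Sa\|\le D(k)^{1/2}\|\langle x\rangle^dq\|.
\]
\end{lemma}

\begin{proof}
For smooth $\phi$, apply Green's formula to $v$ and $\pop\phi$ on $\Omega\cap\{|x|<r\}$. There is no contribution from $\partial\Omega$, since both functions lie locally in the domain of $H$. Letting $r\to\infty$ gives
$\langle q,\pop\phi\rangle=2ik(\langle b,S\phi\rangle-\langle a,\phi\rangle)$.
Now use that $S$ is unitary.
\end{proof}

\begin{proposition}\label{p:speed}
There is a constant $C$ such that, for $1\le k\le k'$,
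\[
\|S(k')-S(k)\|_1\le C\int_k^{k'}D(s)\,ds .
\]
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $\Ob$, and a smooth function $a$ independent of $k$. Put $u=\pop(k)a$ and
\[
v=k\partial_ku-(1-\chi)\,x\cdot\nabla u-\tfrac{d-1}2u .
\]
For large $r=|x|$, the component of $u$ along a spherical harmonic $Y$ is
\[
r^{-\frac{d-1}2}\big(\langle a,Y\rangle h^-(kr)+\langle S(k)a,Y\rangle h^+(kr)\big),
\]
where $h^\pm$ are Riccati--Hankel functions depending only on the degree of $Y$. The operator $k\partial_k-r\partial_r-\frac{d-1}2$ annihilates $r^{-(d-1)/2}h^\pm(kr)$. Hence $v$ has incoming data $0$ and outgoing data $kS'(k)a$.

The operator $\Delta+k^2$ sends both $k\partial_ku$ and $x\cdot\nabla u$ to $-2k^2u$. Therefore
\[
(\Delta+k^2)v=Wu,\qquad W=-2k^2\chi+[\Delta,\chi]\,x\cdot\nabla ,
\]
and Lemma \ref{l:pair} gives $S'=(2ik^2)^{-1}S\,\pop^*W\pop$.

The operator $W$ is compactly supported, and it involves derivatives only at a positive distance from $\Ob$. Interior elliptic estimates give $\|\langle x\rangle^dWu\|\le Ck^2\|\langle x\rangle^{-d}u\|$ for all solutions $u$ of the Helmholtz equation. Thus
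\[
\|S'(k)\|_1\le k^{-2}\|\langle x\rangle^{-d}\pop\|_{\rm HS}\|\langle x\rangle^dW\pop\|_{\rm HS}\le CD(k),
\]
and it remains to integrate.
\end{proof}

\section{Estimates on the spectral measure}

Fix an even Schwartz function $\rho\ge0$ with $\rho\ge1$ on $[-1,1]$ and $\supp\hat\rho\subset(-1,1)$. Set $\rho_{T,k}(s)=\rho(T(s-k))+\rho(T(s+k))$. Then
\begin{equation}\label{eq:cos}
\one_{[k,k+1/T]}(\sqrt H)\le\rho_{T,k}(\sqrt H)
=\frac1{\pi T}\int\hat\rho(t/T)\cos(tk)\cos(t\sqrt H)\,dt .
\end{equation}
We shall use the following bound from \cite{Sog}. If $u_n$ are the normalized Dirichlet eigenfunctions of a bounded smooth domain $G$, with eigenvalues $s_n^2$, then
\begin{equation}\label{eq:sogge}
\sum_{s\le s_n\le s+1}|u_n(x)|^2\le C_G(1+s)^{d-1},\qquad x\in G,\ s\ge0 .
\end{equation}

\begin{lemma}\label{l:point}
The kernel of $\one_{[k,k+1]}(\sqrt H)$ at $(x,x)$ is at most $Ck^{d-1}/\ell(x)$. Consequently $\int_k^{k+1}D(s)\,ds\le Ck^{d-1}$.
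\end{lemma}

\begin{proof}
The Dirichlet heat kernel is dominated by the free one, so the kernel in question is at most $Ck^d$. This suffices when $\ell(x)\le1/k$.

Suppose $\ell(x)>1/k$. In $B(x,c_0\ell(x)/4)$ the set $\Omega$ coincides with $\R^d$ or with one of the $G_j$. Take $T=c_0\ell(x)/16$ in \eqref{eq:cos}. By finite propagation speed, the kernel of $\rho_{T,k}(\sqrt H)$ at $(x,x)$ equals the corresponding kernel for $\R^d$ or $G_j$. Summing \eqref{eq:sogge}, or its free analog, over unit intervals bounds this kernel by
$CT^{-1}(k+T^{-1})^{d-1}\le C'k^{d-1}/\ell(x)$.

The last assertion follows from \eqref{eq:stone}, since $\langle x\rangle^{-2d}/\ell$ is integrable.
\end{proof}

We can now define the exceptional set:
\begin{equation}\label{eq:E}
\cE=\{k\ge1:D(k)>k^{d+1}\},\qquad\text{so that}\qquad|\cE\cap[k,k+1]|\le Ck^{-2}.
\end{equation}
In particular $\cE$ has finite measure.

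\begin{lemma}\label{l:small}
Assume \emph{(H1)}. If $\epsilon(k)\to0$ as $k\to\infty$, then $\int_k^{k+\epsilon(k)}D(s)\,ds=o(k^{d-1})$.
\end{lemma}

\begin{proof}
Let $\Pi=\one_{[k,k+\epsilon(k)]}(\sqrt H)$. By \eqref{eq:stone} and Lemma \ref{l:point}, it is enough to prove $\|\beta\Pi\|_{\rm HS}^2=o(k^{d-1})$ for each real $\beta\in C_c^\infty(\Omega)$. Fix $T>1$ and $0<t_0<\frac14\min(1,\dist(\supp\beta,\Ob))$, and let $K=\supp\beta\times\Sph^{d-1}$.

By (H1) and Lemma \ref{l:ae}, almost every point of $K$ has a neighborhood $U\subset T^*\Omega$ with two properties. The unit speed trajectories from $U$ meet $\Ob$ only finitely often for $|t|\le T$, always transversally and outside $\Sigma$. Moreover, they avoid $U$ for $t_0\le|t|\le T$. Cover a compact subset of $K$ of nearly full measure by finitely many such neighborhoods. We obtain real functions $\chi_0,\dots,\chi_n\in C^\infty(T^*\R^d)$ with
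\[
\sum_j\chi_j^2=1,\qquad\int_K\chi_0^2<1/T,
\]
where each $\chi_j$ with $j\ge1$ is compactly supported in one of the neighborhoods.

Let $\Op$ denote semiclassical quantization with parameter $1/k$, and put $B_j=\Op(\chi_j)\beta$. Since $\sum\Op(\chi_j)^*\Op(\chi_j)=I+O(1/k)$, for large $k$ we have
\[
\|\beta\Pi\|_{\rm HS}^2\le2\sum_{j=0}^n\Tr\big(B_j\,\rho_{T_j,k}(\sqrt H)B_j^*\big),\qquad T_0=t_0,\quad T_j=T\ \ (j\ge1).
\]

For $j\ge1$ the geometric optics construction for transversal reflection \cite[Section 24.2]{Ho} gives a parametrix for $\cos(t\sqrt H)B_j^*$, $|t|\le T$. It is supported away from $\Sigma$, and its error is $O(k^{-\infty})$ by the energy estimate. By the choice of $U$, it follows that $B_j\cos(t\sqrt H)B_j^*$ is $O(k^{-\infty})$ in trace norm for $t_0\le|t|\le T$.

Hence, for every $j\geq 0$, we may insert in \eqref{eq:cos} a cut-off in $t$ that equals $1$ on $[-t_0,t_0]$ and is supported in $(-2t_0,2t_0)$. For these times $H$ may be replaced by the free Laplacian. The Fourier transform then gives
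\[
\Tr\big(B_j\,\rho_{T_j,k}(\sqrt H)B_j^*\big)
=(2\pi)^{-d}k^{d-1}\Big(\frac{\hat\rho(0)}{T_j}\int_K\beta^2\chi_j^2+o(1)\Big).
\]
Summing over $j$, we find $\limsup k^{1-d}\|\beta\Pi\|_{\rm HS}^2\le C/T$, where $C$ depends only on $\beta$ and $t_0$. Since $T$ is arbitrary, the lemma follows.
\end{proof}

\section{A microlocal approximation of the Poisson operator}\label{s:micro}

We identify $\cL$ with $T^*\Sph^{d-1}$ by $(\omega,\eta)\mapsto(\omega,-\eta)$. The wave front set of $\theta\mapsto e^{-ikx\cdot\theta}$ then consists of the lines through $x$. For the calculus of semiclassical Fourier integral operators we refer to \cite{GS,Zw}.

\subsection{Reflection of free waves}
A \emph{state at} $z=(\omega,\eta)$ is a family $\phi=\phi_k\in C^\infty(\Sph^{d-1})$, bounded in $L^2$ and supported in $\{\theta\cdot\omega\ge1/2\}$, such that $\phi-\Op(b)\phi=O(k^{-\infty})$ in $C^\infty$ whenever $b\in C_c^\infty(\cL)$ equals $1$ near $z$.

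Let $K\subset\R^d$ be a closed set that is disjoint from the line $z$ and satisfies $|\omega\cdot x|\le|x|/4$ for large $x\in K$. If $\phi$ is a state at $z$, then
\begin{equation}\label{eq:off}
\partial^\alpha\pop_0\phi(x)=O(k^{-\infty}\langle x\rangle^{-\infty}),\qquad x\in K .
\end{equation}
To see this, take $b$ and the kernel of $\Op(b)$ to have small support. The lines in $\supp b$ stay at distance at least $c\langle x\rangle$ from $x\in K$, so integration by parts handles $\Op(b)\phi$. The remainder is $O(k^{-\infty})$ in $C^\infty$. For large $x\in K$ its support avoids the stationary points $\pm x/|x|$, so we may integrate by parts again.

Now let $z$ be regular, with reflection points $x_1,\dots,x_N$ and successive lines $z_0=z,\dots,z_N=\kappa(z)$. Let $R_i^-$ be the operator $\phi\mapsto\pop_0\phi|_{\partial\Omega}$, cut off to $x$ near $x_i$ and $\theta$ near $\omega_{i-1}$. Define $R_i^+$ in the same way, with $\theta$ near $\omega_i$.

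By transversality, the phase $x\cdot\theta$ on $\partial\Omega\times\Sph^{d-1}$ has non-degenerate mixed Hessian at $(x_i,\omega_{i-1})$ and at $(x_i,\omega_i)$. So $R_i^\pm$ are Fourier integral operators of order zero, elliptic at these points. Their canonical transformations send a line to its point of intersection with $\partial\Omega$, together with the tangential part of its direction. By the law of reflection, $z_{i-1}$ and $z_i$ have the same image in $T^*\partial\Omega$.

Let $A_i$ be a pseudodifferential inverse of $R_i^+(R_i^+)^*$ microlocally near that image, and set
\[
F_i=-(R_i^+)^*A_iR_i^- .
\]
This is a Fourier integral operator of order zero with a classical amplitude. Its phase is $x\cdot(\theta-\theta')$, where $x\in\partial\Omega$ is integrated out and $\theta'$ is the output variable. It quantizes reflection near $x_i$. If $\phi_{i-1}$ is a state at $z_{i-1}$, then $\phi_i=F_i\phi_{i-1}$ is a state at $z_i$, and
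\begin{equation}\label{eq:match}
\pop_0\phi_{i-1}+\pop_0\phi_i=O(k^{-\infty})\quad\text{in }C^\infty(\partial\Omega)\text{ near }x_i .
\end{equation}

\begin{proposition}\label{p:glue}
Let $\phi_0$ be a state at $z$, and let $k\notin\cE$. If $z$ is regular, then
\[
S(k)\phi_0=F_N\cdots F_1\phi_0+O_{L^2}(k^{-\infty}).
\]
If $z\notin\cI$, then $S(k)\phi_0=\phi_0+O_{L^2}(k^{-\infty})$.
\end{proposition}

\begin{proof}
Suppose that $z$ is regular. Let $\gamma_i\subset z_i$ be the $i$-th closed segment of the trajectory; $\gamma_0$ and $\gamma_N$ are half-lines. At each endpoint of $\gamma_i$ the line $z_i$ continues into the interior of $\Ob$. We can therefore choose $\chi_i\in C^\infty(\R^d)$, equal to $1$ near $\gamma_i$, such that
\[
\supp\chi_i\cap z_i\cap\overline\Omega=\gamma_i,
\]
and such that $\supp\chi_i$ meets $\partial\Omega$ only close to the endpoints of $\gamma_i$. For $0<i<N$ we take $\chi_i$ compactly supported. For large $|x|$ we take
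\[
\chi_0(x)=\psi(-\omega_0\cdot x/|x|),\qquad\chi_N(x)=\psi(\omega_N\cdot x/|x|),
\]
where $\psi=0$ on $(-\infty,1/8]$ and $\psi=1$ on $[1/4,\infty)$.

With $\phi_i=F_i\phi_{i-1}$, set $v=\sum_{i=0}^N\chi_i\pop_0\phi_i$ on $\Omega$. Then $v$ has incoming data $\phi_0$ and outgoing data $\phi_N$. By \eqref{eq:off}, applied with $K=\overline\Omega\cap\supp\nabla\chi_i$,
\[
(\Delta+k^2)v=\sum_i[\Delta,\chi_i]\pop_0\phi_i=O(k^{-\infty}\langle x\rangle^{-\infty}).
\]
By \eqref{eq:off} and \eqref{eq:match}, the boundary value of $v$ is $O(k^{-\infty})$ in $C^\infty$. It is supported in a fixed compact subset of $\partial\Omega\setminus\Sigma$. Subtracting a compactly supported extension of the same size, we may assume that $v$ lies locally in the domain of $H$. Lemma \ref{l:pair} and \eqref{eq:E} now give the first claim.

If $z\notin\cI$, use instead $v=(1-\chi)\pop_0\phi_0$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near $\Ob$ and vanishes near $z$.
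\end{proof}

\subsection{Coherent states}
Fix $\psi_0\in C_c^\infty((1/2,2);[0,1])$ equal to $1$ near $1$. For $z=(\omega,\eta)$ put
\[
\varphi_z(\theta)=a_k(\theta\cdot\omega)e^{-ik\eta\cdot\theta},\qquad a_k(t)=c_k\psi_0(t)e^{k(t-1)},
\]
where $c_k>0$ is chosen so that $\|\varphi_z\|=1$. This is a state at $z$. Plancherel's theorem on $\omega^\perp$ gives
\[
\int_{\omega^\perp}|\langle\phi,\varphi_z\rangle|^2d\eta
=\Big(\frac{2\pi}k\Big)^{d-1}\int|\phi(\theta)|^2\,\frac{a_k(\theta\cdot\omega)^2}{\theta\cdot\omega}\,d\theta .
\]
The integral of the last fraction over $\omega$ is a number $b_k=1+O(1/k)$ independent of $\theta$. Therefore, for every trace class operator $A$,
\begin{equation}\label{eq:trace}
\Big(\frac{2\pi}k\Big)^{d-1}\Tr A=b_k^{-1}\int_{\cL}\langle A\varphi_z,\varphi_z\rangle\,d\mu(z).
\end{equation}

\begin{lemma}\label{l:coh}
The following hold as $k\to\infty$ with $k\notin\cE$.
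\begin{enumerate}
\item There is $R_0$ such that $\|(S-I)\varphi_z\|\le C|\eta|^{-d}$, uniformly for $|\eta|\ge R_0$.
\item Let $z\in\cP_p$ and $d\kappa^p(z)=I$. There is a number $\sigma(z)\in\Sph^1$ such that
\[
S^p\varphi_z=\sigma(z)e^{ikL(z)}\varphi_z+o_{L^2}(1).
\]
\item Suppose in addition that $\partial\Omega$ is flat near each reflection point of the orbit of $z$, and that the product of the reflections over one period is the identity. Then $L(z)=0$ and $\sigma(z)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $v=(1-\chi)\pop_0\varphi_z$ in Lemma \ref{l:pair}, with a fixed $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $\Ob$. For $x\in\supp\chi$ and $\theta\in\supp\varphi_z$, the gradient of $(x-\eta)\cdot\theta$ on the sphere has length at least $|\eta|/2-|x|$. Each derivative of $a_k(\theta\cdot\omega)$ costs a factor $k^{1/2}$. So for large $|\eta|$ every integration by parts gains $k^{-1/2}|\eta|^{-1}$. Thus $(\Delta+k^2)v=O((k|\eta|)^{-\infty})$, and \eqref{eq:E} gives the claim.

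(2) Apply Proposition \ref{p:glue} $p$ times and use that $S$ is unitary. We get $S^p\varphi_z=F\varphi_z+O(k^{-\infty})$, where $F$ is the product of the reflection operators over one period. It is a Fourier integral operator of order zero quantizing $\kappa^p$. Its phase is the sum of the phases $x\cdot(\theta-\theta')$, whose value on the orbit of $z$ is $L(z)$ by \eqref{eq:tau}.

Use the orthogonal projection $y$ of $\theta$ onto $\omega^\perp$ as a coordinate, so that $z=(0,\xi_0)$ with $\xi_0=-\eta$. Since $d\kappa^p(z)=I$, microlocally near $z$ we can write
\[
F\phi(y)=\Big(\frac k{2\pi}\Big)^{d-1}\iint e^{ik(\Phi(y,\xi)-y'\cdot\xi)}a(y,\xi;k)\phi(y')\,dy'\,d\xi .
\]
Here $a=a_0+O(1/k)$ has small support, and the generating function satisfies
\[
\Phi(y,\xi)=L(z)+y\cdot\xi+O(|y|^3+|\xi-\xi_0|^3).
\]
Also $\varphi_z(y)=k^{(d-1)/4}e^{ik\xi_0\cdot y}g_k(\sqrt k\,y)$, where $g_k$ converges in the Schwartz space to a Gaussian.

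Substitute $y=Y/\sqrt k$ and $\xi=\xi_0+\Xi/\sqrt k$. The cubic terms contribute $O(k^{-1/2}(|Y|^3+|\Xi|^3))$ to the exponent. Hence $k^{-(d-1)/4}e^{-ik(L(z)+\xi_0\cdot y)}F\varphi_z$ converges pointwise in $Y$ to $a_0(z)$ times that Gaussian. Integration by parts in $\Xi$ shows that it decays rapidly in $Y$, uniformly in $k$. So the convergence is in $L^2$. This proves the formula with $\sigma(z)=a_0(z)$, and $|\sigma(z)|=1$ because $S$ is unitary.

(3) Let $s_i$ be the reflection in the $i$-th mirror. We may define $\phi_i$ by $\pop_0\phi_i=-(\pop_0\phi_{i-1})\circ s_i$. This is a state at $z_i$ satisfying \eqref{eq:match}, which is all that the proof of Proposition \ref{p:glue} uses. If the product of the $s_i$ is the identity, their number is even. Hence $S^p\varphi_z=\varphi_z+O(k^{-\infty})$, and $\sigma(z)e^{ikL(z)}\to1$ outside a set of finite measure. This forces $L(z)=0$ and $\sigma(z)=1$.
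\end{proof}

If a smooth map vanishes on a measurable set, then its differential vanishes at every density point of that set. Therefore $d\kappa^p=I$ almost everywhere on $\cP_p$, and Lemma \ref{l:coh}(2) defines $\sigma$ almost everywhere on $\cP$. It is measurable, being a pointwise limit of measurable functions. On the remaining null set we put $\sigma=1$.

\section{The distribution of phase shifts}

We begin with the powers of the scattering matrix.

\begin{lemma}\label{l:powers}
Let $m\in\mathbb Z$. As $k\to\infty$ with $k\notin\cE$, we have $\|S(k)-I\|_1=O(k^{d-1})$ and
\begin{equation}\label{eq:powers}
\Big(\frac{2\pi}k\Big)^{d-1}\Tr(S(k)^m-I)=\int_{\cI}\lambda_{z,k}(\zeta^m-1)\,d\mu(z)+o(1).
\end{equation}
Under \emph{(H1)}, both statements hold as $k\to\infty$ without restriction.
\end{lemma}

\begin{proof}
First let $k\notin\cE$. Apply \eqref{eq:trace} to $A=|S-I|$. The integrand is at most $\|(S-I)\varphi_z\|\leq 2$, so Lemma \ref{l:coh}(1) gives the bound on the trace norm.

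In proving \eqref{eq:powers} we may assume $m\ge1$, by complex conjugation. We claim that, for almost every $z\in\cI$,
\begin{equation}\label{eq:diag}
\langle S^m\varphi_z,\varphi_z\rangle-\lambda_{z,k}(\zeta^m)\to0 .
\end{equation}
By Lemma \ref{l:ae} we may suppose that all forward iterates of $z$ are regular. Proposition \ref{p:glue} then shows that $S^m\varphi_z$ is, up to $O(k^{-\infty})$, a state at $\kappa^m(z)$. If $\kappa^m(z)\ne z$, the inner product in \eqref{eq:diag} tends to zero, and $\lambda_{z,k}(\zeta^m)=0$. If $\kappa^m(z)=z$, then $m=jp(z)$ for some $j$. For almost every such $z$, Lemma \ref{l:coh}(2) and unitarity give
\[
\langle S^m\varphi_z,\varphi_z\rangle=(\sigma(z)e^{ikL(z)})^j+o(1)=\lambda_{z,k}(\zeta^m)+o(1).
\]
This proves the claim.

For $z\notin\cI$, Proposition \ref{p:glue} gives $(S^m-I)\varphi_z\to0$. For all $z$,
\[
|\langle(S^m-I)\varphi_z,\varphi_z\rangle|\le m\|(S-I)\varphi_z\|\le Cm\langle\eta\rangle^{-d},
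\]
and the right side is $\mu$-integrable. Now \eqref{eq:powers} follows from \eqref{eq:trace} by dominated convergence.

Next assume (H1), and let $k$ be any large number. By \eqref{eq:E} there is $k'\notin\cE$ with $k\le k'\le k+Ck^{-2}$. Proposition \ref{p:speed} and Lemma \ref{l:small} give
\[
\|S(k)^m-S(k')^m\|_1\le|m|\,\|S(k)-S(k')\|_1=o(k^{d-1}).
\]
Moreover, $\lambda_{z,k}(\zeta^m)-\lambda_{z,k'}(\zeta^m)$ is bounded and tends to zero for each $z$, since $k'-k\to0$. Both statements therefore pass from $k'$ to $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Given $\epsilon>0$, choose a trigonometric polynomial $g_\epsilon$ with $\sup|g-g_\epsilon|<\epsilon$. The function $f_\epsilon=(\zeta-1)g_\epsilon$ is a finite linear combination of the functions $\zeta^m-1$. So it satisfies \eqref{eq:main}, by Lemma \ref{l:powers}. Replacing $f_\epsilon$ by $f$ changes the left side of \eqref{eq:main} by at most
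$\epsilon(2\pi/k)^{d-1}\|S(k)-I\|_1\le C\epsilon$.
It changes the integral on the right by at most $2\epsilon\mu(\cI)$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:app} and Corollary \ref{c:ext}]
Under (H2), almost every $\lambda_{z,k}$ is uniform. Approximating $\one_J$ from above and below by continuous functions vanishing near $1$ gives the limit in (1). The examples in (1) are covered by Section \ref{ss:poly} and Proposition \ref{p:random}. Part (2) follows from Theorem \ref{t:main} and Section \ref{ss:poly}.

For (3), take the obstacle of Section \ref{ss:cluster}, which satisfies (H1) by Section \ref{ss:star}. Choose a continuous $f$ with $0\le f\le\one_J$ and $f(-1)=1$. By \eqref{eq:atom}, the integral in \eqref{eq:main} is at least $\mu(U)/2$.

For the corollary, take $f(\zeta)=|\zeta-1|^2=2-\zeta-\bar\zeta$. Then $\lambda_{z,k}(f)=2$ whenever $z\notin\cP_1$. The hypotheses were verified for the listed obstacles in Section \ref{s:ex}.
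\end{proof}

\appendix
\section{The billiard dynamics}\label{a:dyn}

\subsection{Almost every ray is regular}
The following is standard for smooth obstacles; compare \cite{SV}.

\begin{lemma}\label{l:ae}
For almost every $z\in\cI$, all the lines $z,\kappa(z),\kappa^2(z),\dots$ are defined and regular. For almost every point of $\Omega\times\Sph^{d-1}$, the billiard trajectory meets $\Ob$ only transversally and outside $\Sigma$, and only finitely often in any bounded time.
\end{lemma}

\begin{proof}
Since $1/\ell$ is locally integrable, the $\epsilon$-neighborhood of $\Sigma$ has volume $o(\epsilon)$. Hence every orthogonal projection of $\Sigma$ onto a hyperplane is null, and almost no line meets $\Sigma$. By Sard's theorem, almost no line is tangent to $\partial\Omega\setminus\Sigma$.

Give $M=\{(x,\omega):x\in\partial\Omega\setminus\Sigma,\ \omega\cdot\nu(x)>0\}$ the measure $(\omega\cdot\nu)\,dS\,d\omega$. It is finite, because $\partial\Omega\setminus\Sigma\subset\bigcup\partial G_j$. The map sending a point of $M$ to its line preserves measure locally. So the next-reflection map $B$ is defined at almost every point of $M$ whose ray does not escape, and it is injective and measure preserving.

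Let $M_0\subset M$ consist of the first reflections of rays coming from infinity. It is disjoint from the image of $B$, so its iterated images are pairwise disjoint. Since $M$ has finite measure, almost every orbit starting in $M_0$ is finite. Thus almost every $z\in\cI$ is regular. As $\kappa$ is injective and preserves $\mu$, the first claim follows.

By Poincar\'e recurrence, almost every infinite orbit of $B$ that contains a chord longer than $1/n$ contains infinitely many such chords. So almost every infinite orbit has infinite length. Together with time reversal, this gives the second claim.
\end{proof}

\subsection{Proof of Proposition \ref{p:random}}
Consider a periodic orbit of $\kappa$, or a closed billiard trajectory, with $N$ reflections in all. Write its reflection points as $x_i=y_i+v(y_i)\nu(y_i)$, with $y_i\in\partial\Ob$ and $i\in\mathbb Z/N\mathbb Z$. The direction after the $i$-th reflection is
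\[
\omega_i=\varepsilon_i\frac{x_{i+1}-x_i}{|x_{i+1}-x_i|}.
\]
Here $\varepsilon_i=1$ if the ray travels directly to $x_{i+1}$. If instead it escapes and returns from infinity along the same line, then $x_{i+1}$ lies strictly behind $x_i$, and $\varepsilon_i=-1$.

Fix $N$ and the signs. Let $t$ be the vector of coefficients of the monomials of degree at most $2N$, and freeze the other coefficients. Let $z$ be the line arriving at $x_1$. Near a given orbit, the points $y_i=y_i(t,z)$ are smooth functions, and $z\mapsto y_1$ is a submersion. Countably many such neighborhoods cover all orbits. By Fubini's theorem it suffices to show that, in each of them, the set $Z$ of $(t,z)$ for which the orbit closes up is Lebesgue null.

Put
\[
W(t,y)=\sum_i\varepsilon_i|x_{i+1}-x_i|,\qquad\Lambda(t,z)=W(t,y(t,z)).
\]
On $Z$, the gradient of $W$ with respect to $x_i$ is $\omega_{i-1}-\omega_i$. This is a negative multiple of the normal to $\Ob_v$ at $x_i$. In particular $d_yW=0$ on $Z$.

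For a polynomial $e$ of degree at most $2N$, let $\partial_e$ denote differentiation in $t$ in the direction $e$. Then
\[
I_e(t,z):=(\partial_eW)(t,y(t,z))=-\sum_ic_i(t,z)\,e(y_i(t,z)),
\]
where the $c_i$ are smooth, independent of $e$, and positive on $Z$. On $Z$ we have $d_z\Lambda=0$ and $\partial_e\Lambda=I_e$.

These two identities may be differentiated at density points of $Z$. Hence at almost every point of $Z$, for all $e$,
\begin{equation}\label{eq:dI}
d_zI_e=d_z\partial_e\Lambda=\partial_ed_z\Lambda=0 .
\end{equation}
For the same reason, at almost every point, $y_i=y_1$ implies $d_zy_i=d_zy_1$.

Suppose that $Z$ has positive measure, and pick a point of $Z$ at which all of this holds. Choose a vector $\xi\ne0$ tangent to $\partial\Ob$ at $y_1$, and let
\[
e(y)=\xi\cdot(y-y_1)\prod_{y_i\ne y_1}|y-y_i|^2 .
\]
This polynomial vanishes at every $y_i$, and it vanishes to second order at each $y_i\ne y_1$. Therefore
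\[
d_zI_e=-\Big(\sum_{y_i=y_1}c_i\Big)\,de(y_1)\circ d_zy_1\ne0 ,
\]
which contradicts \eqref{eq:dI}. \qed

\begin{thebibliography}{DGHH}
\bibitem[CWS]{CWS} S. N. Chandler-Wilde and S. Sadeghi, \emph{Integral equation methods for scattering by general compact obstacles: wavenumber-explicit estimates}, arXiv:2601.19456.
\bibitem[CU]{CU} T. J. Christiansen and A. Uribe, \emph{The semiclassical structure of the scattering matrix for a manifold with infinite cylindrical end}, arXiv:2112.12007.
\bibitem[DGHH]{DGHH} K. Datchev, J. Gell-Redman, A. Hassell and P. Humphries, \emph{Approximation and equidistribution of phase shifts: spherical symmetry}, Comm. Math. Phys. 326 (2014).
\bibitem[DS]{DS} E. Doron and U. Smilansky, \emph{Semiclassical quantization of chaotic billiards: a scattering theory approach}, Nonlinearity 5 (1992).
\bibitem[DG]{DG} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975).
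\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Amer. Math. Soc., 2019.
\bibitem[EP]{EP} J.-P. Eckmann and C.-A. Pillet, \emph{Spectral duality for planar billiards}, Comm. Math. Phys. 170 (1995).
\bibitem[GHZ]{GHZ} J. Gell-Redman, A. Hassell and S. Zelditch, \emph{Equidistribution of phase shifts in semiclassical potential scattering}, J. London Math. Soc. 91 (2015).
\bibitem[GI]{GI} J. Gell-Redman and M. Ingremeau, \emph{Equidistribution of phase shifts in obstacle scattering}, Comm. Partial Differential Equations 44 (2019).
\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Semi-classical analysis}, International Press, 2013.
\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
\bibitem[Ing1]{Ing1} M. Ingremeau, \emph{Equidistribution of phase shifts in trapped scattering}, J. Spectr. Theory 8 (2018).
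\bibitem[Ing2]{Ing2} M. Ingremeau, \emph{The semi-classical scattering matrix from the point of view of Gaussian states}, Methods Appl. Anal. 25 (2018).
\bibitem[Iv]{Iv} V. Ivrii, \emph{Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. 14 (1980).
\bibitem[LSW]{LSW} D. Lafontaine, E. A. Spence and J. Wunsch, \emph{For most frequencies, strong trapping has a weak effect in frequency-domain scattering}, Comm. Pure Appl. Math. 74 (2021).
\bibitem[Lav]{Lav} R. Lavine, \emph{Commutators and local decay}, in: Scattering theory in mathematical physics, Reidel, 1974.
\bibitem[MT]{MT} A. Majda and M. Taylor, \emph{The asymptotic behavior of the diffraction peak in classical scattering}, Comm. Pure Appl. Math. 30 (1977).
\bibitem[PP]{PP} V. Petkov and G. Popov, \emph{Semi-classical trace formula and clustering of eigenvalues for Schr\"odinger operators}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 68 (1998).
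\bibitem[PS]{PS} V. Petkov and L. Stojanov, \emph{On the number of periodic reflecting rays in generic domains}, Ergodic Theory Dynam. Systems 8 (1988).
\bibitem[SV]{SV} Yu. Safarov and D. Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Amer. Math. Soc., 1997.
\bibitem[Sog]{Sog} C. D. Sogge, \emph{Eigenfunction and Bochner Riesz estimates on manifolds with boundary}, Math. Res. Lett. 9 (2002).
\bibitem[Wil]{Wil} C. H. Wilcox, \emph{Scattering theory for the d'Alembert equation in exterior domains}, Lecture Notes in Math. 442, Springer, 1975.
\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
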